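\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\al}{\alpha}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ro}{\mathbf 0}
\newcommand{\pq}{\preceq}
\newcommand{\pc}{\prec}

\begin{document}

\title{Boundedness of Gaussian sums on trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the Gaussian process $X_t=\s(t)\sum_{v\pq t}\al(v)\xi_v$ on a rooted tree, where
$\s$ is non--increasing. Lifshits and Linde proved that the entropy conditions of Dudley and
Sudakov remain valid for $X$ when its canonical metric is replaced by a more tractable metric $d$.
We give a short and elementary proof of this theorem. Both halves come from one pathwise
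inequality, and neither a rounding of the weights nor a localized process is needed.
We also derive their results on the binary tree with homogeneous weights from a single
criterion, which requires no regularity of $\al$.
\end{abstract}

\noindent
\textbf{AMS Mathematics Subject Classification:} Primary: 60G15; Secondary: 05C05

\noindent
\textbf{Key words and phrases:} tree--indexed Gaussian processes, chaining, covering numbers

\section{Introduction}

Let $T$ be a tree with root $\ro$, and write $t\pq s$ if the path from $\ro$ to $s$ passes
through $t$. Fix weights $\al,\s:T\to[0,\infty)$ such that $\s(t)\ge\s(s)$ for $t\pq s$, and
attach independent standard normal variables $\xi_v$ to the nodes. We study the a.s.~boundedness
of
\begin{equation}\label{defX}
X_t:=\s(t)S_t\,,\qquad\text{where}\quad S_t:=\sum_{v\pq t}\al(v)\xi_v\,,\quad t\in T\,.
\end{equation}

Lifshits and Linde \cite{LL} related this question to a distance which they had introduced in
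\cite{LLop}. For $t\pq s$ put
\begin{equation}\label{defd}
w(t,s):=\s(s)\Big(\sum_{t\pc v\pq s}\al(v)^2\Big)^{1/2},\qquad
d(t,s):=\max_{t\pq r\pq s}w(t,r)\,,
\end{equation}
and extend $d$ to all pairs through their last common ancestor $t\wedge s$:
\begin{equation}\label{split}
d(t,s)=d(t\wedge s,t)+d(t\wedge s,s)\,.
\end{equation}
Let $N(T,d,\eps)$ be the least number of balls $B_\eps(x)=\{s:d(x,s)<\eps\}$ needed to cover $T$.
The main theorem of \cite{LL} is the following.

\begin{thm}[Lifshits and Linde]\label{DS}
The condition
\begin{equation}\label{Dud}
\int_0^\infty\sqrt{\log N(T,d,\eps)}\,\mathrm d\eps<\infty
\end{equation}
is sufficient for the a.s.~boundedness of $X$, and the condition
\begin{equation}\label{Sud}
\sup_{\eps>0}\,\eps\sqrt{\log N(T,d,\eps)}<\infty
\end{equation}
is necessary for it.
\end{thm}

The classical theorems of Dudley and Sudakov do not apply directly, because $d$ is in general not
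comparable with $\|X_t-X_s\|_2$ (cf.~\cite[Section 4]{LL}). In \cite{LL} sufficiency is therefore
obtained in several steps. The weight $\s$ is rounded to powers of two, a new process is built on
the level sets of the rounded weight, and the boundedness of $X$ is reduced to that of the new
process. Then the covering numbers of three metrics are compared, and Dudley's theorem is applied.

Our observation is that these reductions can be dropped. For $t\pq s$ let
\[
Z(t,s):=\s(s)(S_s-S_t)\,,
\]
a centered Gaussian variable with standard deviation $w(t,s)$. Since $\s(s)\le\s(t)$,
\begin{equation}\label{key}
|X_s-Z(t,s)|=\s(s)|S_t|\le|X_t|\,.
\end{equation}
In particular, $|X_s|\le|X_t|+|Z(t,s)|$. So although $d$ does not control the increments of $X$, it
does control how much $|X|$ can \emph{grow} from a node to a descendant, and this is all that
chaining needs. Read in the other direction, (\ref{key}) gives $|Z(t,s)|\le|X_s|+|X_t|$, which
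leads to necessity. The resulting proof uses no theorem on Gaussian processes, only the
Laplace transform and the tail of the normal law.

Some of the ingredients are not new. Chaining over dyadic scales is the method of Kolmogorov and
Dudley \cite{Dud}. The idea of moving the centers of a covering towards the root comes from
\cite[Section 3]{LLop}, and sequences of such nets are used in \cite{LLcr}, there again after
rounding and localization. The variables $Z(t,s)$ over disjoint intervals occur in the necessity
proof of \cite{LL}. For that half our simplification is more modest: we choose the intervals
directly instead of extracting them from a separated set as in \cite[Proposition 5.2]{LLop}, and a
product of probabilities replaces Fernique's theorem and the Sudakov bound.
\medskip

The second result of \cite{LL} concerns weights which depend only on the level $|t|$ of a node.

\begin{thm}[Lifshits and Linde]\label{binhom}
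On the binary tree let $\al(t)=\al_{|t|}>0$ and $\s(t)=\s_{|t|}>0$, with $(\s_k)$ non--increasing.
\begin{enumerate}
\item When $Q:=\sup_n\sup_{n\le k\le 2n}\al_k/\al_n$ is finite, for instance when $(\al_k)$ is
non--increasing, the a.s.~boundedness of $X$ is equivalent to
$\sup_n\s_n\sum_{k=1}^n\al_k<\infty$.
\item When $(\al_k)$ is non--decreasing, it is equivalent to
$\sup_n\s_n\sqrt n\,\big(\sum_{k=0}^n\al_k^2\big)^{1/2}<\infty$.
\end{enumerate}
\end{thm}

We obtain both cases from one criterion valid for every sequence $(\al_k)$, Theorem \ref{crit}
below. For $\s\equiv1$ an equivalent criterion is due to Han, Qiu and Wang \cite{HQW}, who used the
Marcus--Pisier theory of random Fourier series.
\medskip

Section \ref{trees} fixes the notation. Section \ref{proofDS} contains the complete proof of
Theorem \ref{DS}, and Section \ref{binary}, which is independent of it, deals with the binary tree.

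\section{Trees}\label{trees}

The tree $T$ may be finite or infinite, and each node has finitely many offsprings, possibly none.
Thus $T$ is countable. We write $t\pc s$ if $t\pq s$ and $t\ne s$, and $|s|$ for the number of nodes
$t\pc s$. For $t\pq s$ the order intervals are the finite sets
\[
[t,s]:=\{v:t\pq v\pq s\}\,,\qquad (t,s]:=\{v:t\pc v\pq s\}\,.
\]
The variable $Z(t,s)$ involves only the $\xi_v$ with $v\in(t,s]$, so disjoint intervals give
independent variables. The weights may vanish, in which case distinct nodes may be at distance
zero. This causes no difficulty, since we use nothing about $d$ beyond (\ref{defd}) and
(\ref{split}), not even the triangle inequality.

\section{Proof of Theorem \ref{DS}}\label{proofDS}

If $g_1,\dots,g_n$ are centered Gaussian variables with variances at most $b^2$, $b>0$, then
\begin{equation}\label{max}
\E\max_i|g_i|\le b\sqrt{2\log(2n)}\,.
\end{equation}
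Indeed, Jensen's inequality gives $\exp(\lambda\,\E\max_i|g_i|)\le 2n\,e^{\lambda^2b^2/2}$, and we
take $\lambda=\sqrt{2\log(2n)}/b$.

For a finite non--empty set $F\subseteq T$ write $M(F):=\E\max_{s\in F}|X_s|$.

\begin{prop}\label{step}
If $N(T,d,\eps)<\infty$, then there is a set $A\subseteq T$ of at most $N(T,d,\eps)$ nodes such that
for every finite non--empty $F\subseteq T$
\[
M(F)\le M(A)+2\eps\sqrt{\log(2\,\#F)}\,.
\]
\end{prop}

\begin{proof}
Cover $T$ by $N(T,d,\eps)$ balls $B_\eps(x)$. For each center $x$ let $a(x)$ be the node of
$[\ro,x]\cap B_\eps(x)$ closest to the root, and let $A$ consist of these nodes.

Given $s\in T$, choose a center $x$ with $s\in B_\eps(x)$ and put $a=a(x)$, $u=s\wedge x$. By
(\ref{split}) both $d(u,x)$ and $d(u,s)$ are less than $\eps$. Hence $a\pq u\pq s$, and since
$\s(s)\le\s(u)$,
\[
w(a,s)^2\le w(a,u)^2+w(u,s)^2\le d(a,x)^2+d(u,s)^2<2\eps^2 .
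\]
By (\ref{key}) we have $|X_s|\le|X_a|+|Z(a,s)|$. Take the maximum over $s\in F$ and apply
(\ref{max}) with $b=\sqrt2\,\eps$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{DS}, first part]
Put $N_k:=N(T,d,2^{-k})$ for $k\ge0$. As covering numbers are monotone, (\ref{Dud}) implies
$\sum_k2^{-k}\sqrt{\log(2N_k)}<\infty$. Let $A_k$ be the set given by Proposition \ref{step} for
$\eps=2^{-k}$. The choice $F=A_{k+1}$ yields
\[
M(A_{k+1})\le M(A_k)+2^{1-k}\sqrt{\log(2N_{k+1})}\,,
\]
so $C:=\sup_kM(A_k)$ is finite. For an arbitrary finite $F$ the proposition now gives
$M(F)\le C+2^{1-k}\sqrt{\log(2\,\#F)}$ for all $k$, that is, $M(F)\le C$. By monotone convergence
$\E\sup_{t\in T}|X_t|\le C$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{DS}, second part]
Choose $K>0$ with $\P(\sup_t|X_t|\le K)\ge1/2$. Fix $\eps>0$, set
$p(\eps):=\P(|\xi_\ro|>2K/\eps)$, and call an interval $(t,s]$ \emph{long} if $w(t,s)\ge\eps$.
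For any $m$ disjoint long intervals $(t_i,s_i]$, inequality (\ref{key}) and independence give
\[
\tfrac12\le\P\big(|Z(t_i,s_i)|\le2K\text{ for all }i\big)\le(1-p(\eps))^m\le e^{-mp(\eps)},
\]
hence $m\le(\log2)/p(\eps)$.

Take such a family with $m\ge0$ as large as possible, and shrink its members until none of them
properly contains a long interval. We claim that the $2\eps$--balls around $\ro,s_1,\dots,s_m$
cover $T$. Given $s\in T$, let $u$ be the last node of $[\ro,s]$ which belongs to
$\{\ro\}\cup\bigcup_i(t_i,s_i]$. The interval $(u,s]$ meets no member of the family, so by
maximality it contains no long interval. Hence $d(u,s)<\eps$, which settles the case $u=\ro$.
Otherwise $u\in(t_i,s_i]$ for some $i$. Then $(u,s_i]$ is a proper part of $(t_i,s_i]$ and contains
no long interval either, so $d(u,s_i)<\eps$. As $(u,s]$ and $(u,s_i]$ are disjoint, we have
$u=s\wedge s_i$, and (\ref{split}) gives $d(s,s_i)<2\eps$. This proves the claim, and therefore
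\[
N(T,d,2\eps)\le1+\frac{\log2}{p(\eps)}\,.
\]
The right--hand side is continuous in $\eps>0$. For large $\eps$ it is less than $2$, so that
$N(T,d,2\eps)=1$. As $\eps\to0$ we have $\eps^2\log(1/p(\eps))\to2K^2$. Thus (\ref{Sud}) holds.
\end{proof}

\section{The binary tree with homogeneous weights}\label{binary}

Here we use two standard facts. By Fernique's theorem \cite{Fer}, an a.s.~bounded centered Gaussian
process on a countable set satisfies $\E\sup_t|X_t|<\infty$. Secondly, there is an absolute
constant $c>0$ such that independent standard normal variables $g_i$ satisfy
\begin{equation}\label{iid}
\E\max_{1\le i\le2^r}g_i\ge c\sqrt r\,,\qquad r=1,2,\dots
\end{equation}
(cf.~\cite[pp.~193--194]{Lif}).

Let $T$ be the binary tree, $\al(t)=\al_{|t|}$ and $\s(t)=\s_{|t|}$, with $(\s_k)$ non--increasing.
For $n\ge1$ we cut the levels $1,\dots,n$ into dyadic blocks and set
\[
h_{m,n}:=\Big(\sum_{2^m\le k<2^{m+1},\ k\le n}\al_k^2\Big)^{1/2},\qquad
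H_n:=\sum_{m\ge0}2^{m/2}h_{m,n}\,.
\]

\begin{thm}\label{crit}
The process $X$ is a.s.~bounded if and only if $\sup_n\s_nH_n<\infty$.
\end{thm}

\begin{proof}
\emph{Sufficiency.} There are $n2^n$ pairs $t\pc s$ with $|s|=n$, and
$\P(|\xi_\ro|>2\sqrt n)\le2e^{-2n}$. By the Borel--Cantelli lemma there is an a.s.~finite random
variable $R$ such that
\[
|S_s-S_t|\le R\sqrt{|s|}\,\Big(\sum_{|t|<k\le|s|}\al_k^2\Big)^{1/2}\qquad\text{for all }t\pc s\,.
\]
If $|s|=n\ge1$, we apply this to each dyadic block of $(\ro,s]$ and get
$|X_s|\le|X_\ro|+\sqrt2\,R\,\s_nH_n$.
\medskip

\emph{Necessity.} We combine the greedy path and the independent segments which are used separately
in \cite[Section 6]{LL}. Put $e_l:=\E\max_{|t|=l}S_t$, so that $e_l\ge0$ and $e_0=0$. We claim that
\begin{equation}\label{greedy}
e_l-e_i\ge c\sqrt{j-i}\,\Big(\sum_{k=j}^l\al_k^2\Big)^{1/2},\qquad0\le i<j\le l\,.
\end{equation}
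For each node $u$ of level $j$ fix a node $L(u)\succeq u$ of level $l$ and let
$Y_u:=\sum_{v\in[u,L(u)]}\al(v)\xi_v$. Let $\tau$ maximize $S_t$ on level $i$, and let $\nu$ maximize
$Y_u$ among the $2^{j-i}$ descendants of $\tau$ on level $j$, ties being broken in a fixed order.
Then
\[
S_{L(\nu)}=S_\tau+\sum_{\tau\pc v\pc\nu}\al(v)\xi_v+Y_\nu\,.
\]
The first term has mean $e_i$. The second has mean zero, because $(\tau,\nu)$ is independent of the
$\xi_v$ with $i<|v|<j$. The $Y_u$ have variance $\sum_{k=j}^l\al_k^2$ and are independent of each
other and of $\tau$, so (\ref{iid}) applies to the third term. This proves (\ref{greedy}).

Now let $2^q\le n<2^{q+1}$. Put $l_m:=\min\{2^{m+1}-1,n\}$ for $0\le m\le q$ and $l_{-2}=l_{-1}:=0$.
With $(i,j,l)=(l_{m-2},2^m,l_m)$ we have $j-i\ge2^{m-1}$. Summing (\ref{greedy}) over $m$ gives
$cH_n/\sqrt2\le e_{l_q}+e_{l_{q-1}}$. Finally, for $l\le n$ we have
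$\s_ne_l\le\s_le_l\le\E\sup_t|X_t|$, and this is finite by Fernique's theorem.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{binhom}]
It suffices to compare $H_n$ with the two expressions in the statement. The Cauchy--Schwarz
inequality, applied within the blocks and then across them, gives
\[
\sum_{k=1}^n\al_k\le H_n\le\sqrt{2n}\,\Big(\sum_{k=0}^n\al_k^2\Big)^{1/2}.
\]
If $Q<\infty$, then for $2^m\le n$
\[
2^{m/2}h_{m,n}\le Q\,2^m\al_{2^m}\le2Q^2\sum_{2^{m-1}<k\le2^m}\al_k\,,
\]
hence $H_n\le2Q^2\sum_{k=1}^n\al_k$. If $(\al_k)$ is non--decreasing, then by Chebyshev's sum
inequality
\[
H_n^2\ge\sum_{m\ge0}2^mh_{m,n}^2\ge\frac12\sum_{k=0}^nk\,\al_k^2\ge\frac n4\sum_{k=0}^n\al_k^2\,.
\]
In both cases the assertion follows from Theorem \ref{crit}.
\end{proof}

\begin{remark}
For $\s\equiv1$ the criterion in \cite{HQW} reads
$\sum_{l\ge1}\big(l^{-1}\sum_{k\ge l}\al_k^2\big)^{1/2}<\infty$, and it is proved there for a wider
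class of trees. That paper also determines the order of the maximum of $|S_t|$ over the first $n$
levels, which offers another route to the necessity half of Theorem \ref{crit}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Dud} R.~M.~Dudley, \emph{The sizes of compact subsets of Hilbert space and continuity of
Gaussian processes}, J. Funct. Anal. \textbf{1} (1967), 290--330.

\bibitem{Fer} X.~Fernique, \emph{Int\'egrabilit\'e des vecteurs gaussiens}, C. R. Acad. Sci. Paris
S\'er. A \textbf{270} (1970), 1698--1699.

\bibitem{HQW} Y.~Han, Y.~Qiu and Z.~Wang, \emph{Boundedness of Gaussian random sums on trees},
arXiv:2107.04177. See also \emph{Boundedness of Gaussian random sums on rooted homogeneous trees},
Mosc. Math. J. \textbf{24} (2024), 587--601.

\bibitem{Lif} M.~A.~Lifshits, \emph{Gaussian Random Functions}, Kluwer, Dordrecht, 1995.

\bibitem{LL} M.~Lifshits and W.~Linde, \emph{Random Gaussian sums on trees}, Electron. J. Probab.
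\textbf{16} (2011), 739--763. Section numbers refer to arXiv:1012.2683.

\bibitem{LLop} M.~Lifshits and W.~Linde, \emph{Compactness properties of weighted summation operators
on trees}, arXiv:1006.3867.

\bibitem{LLcr} M.~Lifshits and W.~Linde, \emph{Compactness properties of weighted summation operators
on trees -- the critical case}, arXiv:1009.2339.

\end{thebibliography}

\end{document}
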